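# Calibrating nonconvex penalized regression under the restricted eigenvalue condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Kim and Li (2013) showed that a calibrated concave-convex procedure (CCCP) finds the oracle estimator under a restricted eigenvalue condition that bounds only the relevant coordinates. Their signal requirement is $q$ times the optimal order $\sigma\sqrt{\log p/n}$, where $q$ is the true model size. Later results of optimal order impose stronger conditions on the irrelevant covariates. We keep the original design condition and add a pruning step. If the restricted eigenvalue and the spectrum of the relevant covariates are of constant order, the new algorithm attains the optimal order with $O(\log q)$ weighted Lasso fits. With no assumption on that spectrum, a randomized version replaces the factor $q$ by $\sqrt{\log q}$ for Gaussian errors. For arbitrary sub-Gaussian errors it replaces $q$ by $\log n$, at a cost polynomial in $p$ in ultra-high dimension. We also show that the unmodified CCCP can require signals of order $\sigma\sqrt{q/n}$, however it is tuned and however long it is run.

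## 1. Introduction

When the covariates far outnumber the observations, a basic goal of regression analysis is to determine the few that affect the response. The benchmark is the oracle estimator, the least squares fit on the true model. Nonconvex penalties such as SCAD [Fan and Li (2001)] and MCP [C.-H. Zhang (2010)] are designed to reproduce it. Because the resulting objective functions have many local minima, a useful theory has to describe the output of a specific algorithm.

Wang, Kim and Li (2013), henceforth WKL, gave such a theory for a two-step calibration of the CCCP algorithm of Kim, Choi and Oh (2008). Let $A_0$ be the true model, $q=|A_0|$, and let $d_*$ be the smallest absolute value of a nonzero coefficient. On the cone $\mathcal C=\{\delta\ne0:\|\delta_{A_0^c}\|_1\le3\|\delta_{A_0}\|_1\}$ define

$$
\gamma=\inf_{\delta\in\mathcal C}\frac{\|X\delta\|}{\sqrt n\,\|\delta_{A_0}\|},\qquad
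\bar\gamma=\inf_{\delta\in\mathcal C}\frac{\|X\delta\|}{\sqrt n\,\|\delta\|}. \tag{1.1}
$$

The main theorem of WKL assumes $\gamma>0$ and requires $d_*\gg q\gamma^{-2}\sigma\sqrt{\log p/n}$. The order $\sigma\sqrt{\log p/n}$ is necessary for every method [Wainwright (2009), C.-H. Zhang (2010)].

The factor $q$ has been reduced under stronger design conditions. The optimal order is attained under two-sided sparse eigenvalue conditions by C.-H. Zhang (2010), T. Zhang (2013), Wang, Liu and Zhang (2014) and Fan, Liu, Sun and Zhang (2018). WKL nearly attain it under additional matrix norm bounds. Fan, Xue and Zou (2014) obtain the factor $\sqrt q/\bar\gamma^2$. The closest result to ours is that of Feng and Zhang (2019), who remove the upper sparse eigenvalue condition and obtain a factor of order $1/\bar\gamma^2$, up to the choice of cone. Chen, Li, Tian and Zhu (2026) treat designs with independent entries. Gao and Aragam (2025) show, under a complexity assumption, that efficient methods must pay a price in the restricted eigenvalue.

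The distinction between $\gamma$ and $\bar\gamma$ is substantial. Duplicating one irrelevant column leaves $\gamma$ unchanged but forces $\bar\gamma\le q^{-1/2}$, so a factor $1/\bar\gamma^2$ is then no better than $q$. Under $\gamma>0$ alone, the standard Lasso bounds retain all relevant covariates at the factor $\sqrt q/\gamma^2$ [Bickel, Ritov and Tsybakov (2009), Bühlmann and van de Geer (2011)]. We know of no exact recovery result below that level. The obstacle is that nearly collinear irrelevant covariates can receive large coefficients, after which a nonconvex penalty no longer acts on them.

We overcome this by reducing the penalty on selected covariates gradually and by pruning the selected set. Put $\rho=\lambda_{\max}(n^{-1}X_{A_0}^TX_{A_0})$ and

$$
\omega=\min\Big\{\frac{\gamma}{\bar\gamma},\ \frac{\sqrt\rho}{\gamma},\ \Big(\frac q{\gamma^2}\Big)^{1/6}\Big\}. \tag{1.2}
$$

Each result below assumes only $\gamma>0$ about the design and finds the oracle estimator when $d_*\gtrsim\Phi\,\sigma\sqrt{\log p/n}$.

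| Result | Errors | $\Phi$ | Computation |
|---|---|---|---|
| WKL, Theorem 3.2 | sub-Gaussian | $q/\gamma^2$ | two convex fits |
| Theorem 3.2 | sub-Gaussian | $\omega/\gamma^2$ | $O(\log q)$ fits |
| Theorem 3.5 | Gaussian | $\sqrt{\log q}/\gamma^2$ | $O(\log q)$ fits |
| Theorem 3.6 | sub-Gaussian | $(\log n)/\gamma^2$ | $e^{O(\log^2n)}$ fits |
| Remark 3 | sub-Gaussian | $1/\gamma$ | exhaustive search |

Several ingredients are borrowed. The reweighting follows the multi-stage relaxation of T. Zhang (2013), and the matrix used for pruning is that of the local quadratic approximation of Fan and Li (2001). The spectral rule adapts filtering from robust statistics [Diakonikolas et al. (2019)]. Kelner, Koehler, Meka and Rohatgi (2023, 2024) also modify the Lasso in response to near dependencies, with prediction as the goal. The randomized version uses Gaussian data fission [Leiner et al. (2021), Neufeld et al. (2024)] and a signed deconvolution kernel in the spirit of Lou, Bresler and Pananjady (2024).

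Section 2 describes the method and Section 3 states its properties. Section 4 shows that the CCCP itself cannot achieve them. Section 5 contains the proofs.

## 2. Pruned calibrated least squares method

### 2.1. Notation and setup

We observe $y=X\beta^*+\varepsilon$, where $X$ is a fixed $n\times p$ matrix, $n,p\ge2$ and $q\ge1$. Write $\langle u,v\rangle_n=u^Tv/n$, with norm $\|\cdot\|_n$. The columns of $X$ satisfy $\|x_j\|_n=1$, and $G=X^TX/n$. Consequently $\bar\gamma\le\gamma\le1\le\rho$ and $\omega\ge1$.

For an index set $B$, the symbol $\delta_B$ denotes a subvector or its extension by zeros, and $\Pi_B$ is the projection onto the span of $X_B$. The least squares fit on $B$ is $\hat\beta^B$, its residual variance is $\hat\sigma_B^2=\|y-\Pi_By\|_n^2$, and the oracle estimator is $\hat\beta^{(o)}=\hat\beta^{A_0}$. Throughout,

$$\lambda_0=4\sigma\sqrt{\log p/n}.$$

### 2.2. The CCCP algorithm

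Let $p_\lambda$ be a penalty whose derivative $\dot p_\lambda$ is nonincreasing on $(0,\infty)$ with values in $[0,\lambda]$, as for SCAD and MCP. Set $h(t)=\operatorname{sign}(t)\{\lambda-\dot p_\lambda(|t|)\}$ and $h(0)=0$. A CCCP step from $b$ at level $\lambda$ minimizes

$$
\tfrac12\|y-X\beta\|_n^2+\sum_j\{\lambda|\beta_j|-h(b_j)\beta_j\}. \tag{2.1}
$$

WKL start from zero and take two steps, at levels $\tau\lambda$ and $\lambda$.

### 2.3. Calibration with pruning

Choose $\lambda,\theta,\kappa>0$ and an integer $L\ge1$. Start from $T_0=\varnothing$. For $t=0,\dots,L-1$, set $\eta_t=2^{-t}\lambda$ and perform three steps.

1. Let $\hat\beta^{(t)}$ be any minimizer of
$$\tfrac12\|y-X\beta\|_n^2+\eta_t\|\beta_{T_t}\|_1+\lambda\|\beta_{T_t^c}\|_1. \tag{2.2}$$

2. With $J$ the support of $\hat\beta^{(t)}$, form
$$S_t=\{j:|\hat\beta_j^{(t)}|>\theta\},\qquad K_t=\big\{G_{JJ}+\eta_t\operatorname{diag}(1/|\hat\beta^{(t)}_j|)_{j\in J}\big\}^{-1}. \tag{2.3}$$

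3. Prune $S_t$ to obtain $T_{t+1}$.

The output is $\hat\beta=\hat\beta^{T_L}$. There are two versions.

**Algorithm I (spectral pruning).** In step 3, start with weights $w_j=1$ for $j\in S_t$, and write $W=\operatorname{diag}(w)$. While the largest eigenvalue of $W^{1/2}(K_t)_{S_tS_t}W^{1/2}$ exceeds $33\kappa$, take a corresponding unit eigenvector $v$ and replace each $w_j$ by $w_j-cv_j^2$, where $c=\min_{v_j\ne0}w_j/v_j^2$. On termination, set $T_{t+1}=\{j:w_j\ge1/2\}$.

**Algorithm II (diagonal pruning with fission).** Draw $z_0,\dots,z_{L-1}$ independently from $N(0,L\sigma^2I_n)$, with average $\bar z$. In step 1, use $y+z_t-\bar z$ in place of $y$. In step 3, set $T_{t+1}=\{j\in S_t:(K_t)_{jj}\le\kappa\}$. The final least squares fit uses $y$.

Varying the tuning parameters gives a path of models, among which we select as follows. Fix $\theta_0>0$. Call $B$ *admissible* if $X_B$ has full column rank and $|\hat\beta_j^B|\ge\theta_0$ for all $j\in B$. Label two distinct admissible models so that

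$$\|\hat\beta^B_{B\setminus B'}\|_1\ge\|\hat\beta^{B'}_{B'\setminus B}\|_1,$$

breaking ties in a fixed way. Then $B$ wins if

$$\hat\sigma^2_{B'}-\hat\sigma^2_B>\lambda_0^2|B\setminus B'|, \tag{2.4}$$

and $B'$ wins otherwise. We select the admissible model that wins all its comparisons, if there is one.

## 3. Theoretical properties

We use two conditions.

**(C1)** The errors are i.i.d. and $E e^{t\varepsilon_i}\le e^{\sigma^2t^2/2}$ for all real $t$.

**(C2)** The constant $\gamma$ in (1.1) is positive.

**Remark 1.** These are conditions (A2) and (A4) of WKL. Their condition (A1) follows from (C2), which also gives $q\le n$. Hence $L=\lceil\log_2n\rceil$ always meets the requirement $2^L\ge q$ below. We treat $\sigma$ as known. In $\lambda_0$ and in the probability bounds, $p$ may be replaced by any larger number. The absolute constant $C_0$ is not optimized.

### 3.1. Property of the solution path

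Let $\mathcal E$ be the event that $\|\hat\beta^{(o)}-\beta^*\|_\infty\le\lambda_0/\gamma$ and

$$\|(\Pi_{A_0\cup B}-\Pi_{A_0})\varepsilon\|_n\le\lambda_0\sqrt{|B|}\quad\text{for all }B\subseteq A_0^c.$$

**Lemma 3.1.** *Under (C1) and (C2), $P(\mathcal E)\ge1-3p^{-3}$. On $\mathcal E$, for every $F\subseteq A_0^c$ and every $\delta\in\mathbb R^p$,*

$$\langle y-X\hat\beta^{(o)},X\delta\rangle_n\le\sqrt2\lambda_0\big\{\sqrt{|F|}\,\|X\delta\|_n+\|\delta_{(A_0\cup F)^c}\|_1\big\}. \tag{3.1}$$

**Theorem 3.2.** *There is an absolute constant $C_0$ with the following property. Assume (C1) and (C2), and run Algorithm I with*

$$2^L\ge q,\qquad 14\le\kappa\gamma^2\le28,\qquad\lambda\ge12\lambda_0,\qquad C_0\omega\lambda/\gamma^2\le\theta\le d_*/3.$$

*Then $\hat\beta=\hat\beta^{(o)}$ on $\mathcal E$, and hence with probability at least $1-3p^{-3}$.*

**Corollary 3.3.** *Assume (C1) and (C2), with $\gamma$ bounded away from zero and $\rho$ bounded. There is a constant $C$, depending only on these bounds, such that if $d_*\ge C\sigma\sqrt{\log p/n}$, the path of Algorithm I contains the oracle estimator with probability at least $1-3p^{-3}$.*

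**Remark 2.** The corollary follows from $\omega\le\sqrt\rho/\gamma$. It attains the optimal order with no assumption on the irrelevant columns beyond (C2). Theorem 3.2 also covers the earlier rates. Since $\omega/\gamma^2\le1/(\gamma\bar\gamma)\le1/\bar\gamma^2$, its factor is never of larger order than that of Feng and Zhang (2019). Since $\gamma/\bar\gamma\le4\sqrt q$, it improves on WKL by at least the order $\sqrt q$ for every design.

### 3.2. Property of the selection rule

**Theorem 3.4.** *Assume (C1) and (C2), and suppose that $d_*\ge2\theta_0$ and $\gamma^2\theta_0d_*>12\lambda_0^2$. On $\mathcal E$, the model $A_0$ is admissible and wins against every other admissible model. It is therefore selected from any list that contains it, even one that depends on the data.*

**Remark 3.** Take $\theta_0=\lambda_0$ and $\lambda=12\lambda_0$, and run Algorithm I over $\theta=2^i\lambda$, $\kappa=2^j$, for $0\le i,j\le I$. If $d_*\ge72C_0\omega\lambda_0/\gamma^2$ and $2^I\ge2C_0\omega/\gamma^2$, one pair satisfies Theorem 3.2. The selected model is then $A_0$, without knowledge of $q$, $\gamma$, $\rho$ or $d_*$ beyond the range of the grid.

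Alternatively, apply the rule to all subsets with $\theta_0=5\lambda_0/(2\gamma)$. This recovers $A_0$ whenever $d_*\ge5\lambda_0/\gamma$. Thus (C2) alone suffices statistically for the optimal order, and the remaining factors concern computation.

### 3.3. Removing the design factor

Randomization replaces $\omega$ by a factor that does not involve the design.

**Theorem 3.5.** *Assume (C2) and $\varepsilon\sim N(0,\sigma^2I_n)$. Run Algorithm II with*

$$2^L\ge q,\qquad14\le\kappa\gamma^2\le28,\qquad\lambda\ge12\sqrt L\,\lambda_0,\qquad C_0\lambda/\gamma^2\le\theta\le d_*/3.$$

*Then $P(\hat\beta=\hat\beta^{(o)})\ge1-4Lp^{-7}$.*

For other error laws, we first add independent noise that makes the errors nearly Gaussian. Fix an integer $1\le m\le\log_2n$ and put $s=25\sqrt m\,n^{3/m}$. Lemma 5.4 constructs a list $\mathcal N$ of at most $n^{7m}$ distributions, depending only on $(n,m,\sigma)$. For each $\nu\in\mathcal N$, add i.i.d. draws from $\nu$ to the responses and run Algorithm II with $s\sigma$ in place of $\sigma$. Select among the resulting models by (2.4), using the original $y$, the original $\lambda_0$ and $\theta_0=\lambda_0$.

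**Theorem 3.6.** *Assume (C1) and (C2), and let*

$$2^L\ge q,\qquad14\le\kappa\gamma^2\le28,\qquad\lambda\ge12s\sqrt L\,\lambda_0,\qquad C_0\lambda/\gamma^2\le\theta\le d_*/3.$$

*The selected fit equals $\hat\beta^{(o)}$ with probability at least $1-3p^{-3}-4Lp^{-7}-n^{-2}$.*

**Remark 4.** With $m=\lfloor\log_2n\rfloor$ and $L=\lceil\log_2n\rceil$, the signal requirement is

$$d_*\ge C\gamma^{-2}\sigma(\log n)\sqrt{\log p/n}.$$

The number of runs is $e^{O(\log^2n)}$. This is polynomial in $p$ when $\log p\ge\log^2n$, which includes the regime $p=\exp(n^c)$ of WKL. If the error law is known, one run is enough. For general $p$, a fixed $m$ gives polynomially many runs and the factor $n^{3/m}\sqrt{\log n}$ in place of $\log n$. The grid of Remark 3 applies here as well.

**Remark 5.** The ideal statement would be recovery in polynomial time at $d_*\ge C\gamma^{-2}\sigma\sqrt{\log p/n}$ for every design satisfying (C2). We obtain this when $\omega$ is bounded. For the remaining designs we lose the factors in Theorems 3.5 and 3.6, and we do not know whether they can be removed.

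## 4. Revisiting the CCCP algorithm

Additional CCCP steps cannot replace pruning, even when the relevant columns are orthogonal.

**Theorem 4.1.** *Let $q\ge16$, $n\ge q+3$, $p\ge q+2$ and $\varepsilon\sim N(0,\sigma^2I_n)$. There is a design with $\gamma\ge1/\sqrt2$ and $\rho=1$ for which the following holds. Suppose all nonzero coefficients equal $d\ge8\sigma\sqrt{\log q/n}$. With probability at least*

$$\frac12-\frac3q-\frac{7d}{\sigma}\sqrt{\frac nq},$$

*no finite sequence of steps (2.1) started from zero reaches $\hat\beta^{(o)}$. The penalties and their levels may change from step to step and may depend on the data.*

On this design the CCCP needs $d$ of order at least $\sigma\sqrt{q/n}$. Algorithm I needs only the order $\sigma\sqrt{\log p/n}$.

## 5. Proofs

Write $A=A_0$.

**Proof of Lemma 3.1.** Let $\Pi$ be a projection of rank at most $k$, and let $g$ be an independent standard Gaussian vector. By (C1),

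$$Ee^{\|\Pi\varepsilon\|^2/(4\sigma^2)}=Ee^{g^T\Pi\varepsilon/(\sqrt2\sigma)}\le Ee^{\|\Pi g\|^2/4}\le2^{k/2}.$$

Thus $P(\|\Pi\varepsilon\|_n>\lambda_0\sqrt k)\le(\sqrt2p^{-4})^k$. Summing over nonempty $B$ gives at most $(1+\sqrt2p^{-4})^p-1\le2p^{-3}$. For $j\in A$, the error $\hat\beta_j^{(o)}-\beta_j^*$ has the form $a^T\varepsilon$ with $\|a\|^2\le1/(n\gamma^2)$. The sup-norm bound therefore fails with probability at most $2qp^{-8}\le p^{-3}$.

Let $e=(I-\Pi_A)\varepsilon=y-X\hat\beta^{(o)}$. On $\mathcal E$,

$$|\langle e,X\delta\rangle_n|\le\lambda_0\sqrt{|B|}\,\|X\delta\|_n\quad\text{if }\delta\text{ is supported on }A\cup B. \tag{5.1}$$

Since $X_A^Te=0$, applying this to singletons proves (3.1) for $F=\varnothing$.

For $f=|F|\ge1$ we use Maurey's sampling argument [Pisier (1981)]. Put $N=(A\cup F)^c$. We may assume $\delta_N\ne0$, since otherwise (5.1) applies. Draw $j\in N$ with probability $|\delta_j|/\|\delta_N\|_1$, and form the $j$th coordinate vector multiplied by $\operatorname{sign}(\delta_j)\|\delta_N\|_1$. Let $\tilde\delta$ be $\delta_{A\cup F}$ plus the average of $f$ independent such vectors.

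Then $E\tilde\delta=\delta$ and $E\|X(\tilde\delta-\delta)\|_n^2\le\|\delta_N\|_1^2/f$. Also $\tilde\delta$ has at most $2f$ nonzero entries outside $A$. Apply (5.1) to $\tilde\delta$ and take expectations over the sampling. ∎

The next three lemmas are deterministic. Define

$$\Gamma=\sup\Big\{\frac{\|h_A\|_1-\frac12\|h_{A^c}\|_1}{\|Xh\|_n}:\ \|h_A\|_1>\tfrac12\|h_{A^c}\|_1\Big\}.$$

Its square is a version of the effective sparsity of van de Geer (2016). By (C2), $1\le\Gamma\le\sqrt q/\gamma$.

**Lemma 5.1.** *For every $\delta\in\mathbb R^p$,*

$$\|\delta_A\|_1\le\Gamma\|X\delta\|_n+\tfrac12\|\delta_{A^c}\|_1, \tag{5.2}$$

$$\max\{\gamma\|\delta_A\|,\bar\gamma\|\delta\|\}\le\|X\delta\|_n+\|\delta_{A^c}\|_1/\Gamma. \tag{5.3}$$

*Proof.* The first inequality restates the definition of $\Gamma$. For the second, choose $h$ with $\|h_A\|_1-\frac12\|h_{A^c}\|_1=1$ and $\|Xh\|_n\le3/(2\Gamma)$. Set $t=\|\delta_{A^c}\|_1/3$. For one choice of sign, $\|(\delta\pm th)_A\|_1\ge t\|h_A\|_1$, and then

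$$3\|(\delta\pm th)_A\|_1\ge\|\delta_{A^c}\|_1+t\|h_{A^c}\|_1\ge\|(\delta\pm th)_{A^c}\|_1.$$

Both $h$ and $\delta\pm th$ lie in $\mathcal C\cup\{0\}$. By (1.1) and the triangle inequality, the left side of (5.3) is at most

$$\|X(\delta\pm th)\|_n+t\|Xh\|_n\le\|X\delta\|_n+2t\|Xh\|_n\le\|X\delta\|_n+\|\delta_{A^c}\|_1/\Gamma.\qquad∎$$

**Lemma 5.2.** *Let $0<\eta\le\lambda$, $r=\eta\Gamma$ and $k=\{\gamma r/(8\lambda)\}^2$. For a set $T$, write $\operatorname{pen}(\beta)=\eta\|\beta_T\|_1+\lambda\|\beta_{T^c}\|_1$. For an arbitrary response $\tilde y$, let $\beta$ minimize $\frac12\|\tilde y-X\beta\|_n^2+\operatorname{pen}(\beta)$. Form $J$ and $K$ from $\beta$ and $\eta$ as in (2.3). Suppose $b$ is supported on $A\cup T$ and:*

*(i) either $|A\setminus T|\le k$ or $\eta=\lambda$;*

*(ii) $\eta\|b_{T\setminus A}\|_1\le r^2/2$;*

*(iii) $\langle\tilde y-Xb,Xv\rangle_n\le\operatorname{pen}(v)/8+r\|Xv\|_n/2$ for all $v$.*

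*Then $\delta=\beta-b$ satisfies*

$$\|X\delta\|_n\le3r,\qquad\operatorname{pen}(\delta_{A^c})\le12r^2,\qquad\max\{\gamma\|\delta_A\|,\bar\gamma\|\delta\|\}\le15r. \tag{5.4}$$

*Moreover,*

$$\eta\|\beta_{A^c}\|_1\le13r^2,\qquad\lambda_{\max}(K_{A\cap J,A\cap J})\le14/\gamma^2. \tag{5.5}$$

*Proof.* Put $u=\|X\delta\|_n$ and $P=\operatorname{pen}(\delta_{A^c})\ge\eta\|\delta_{A^c}\|_1$. The optimality condition for $\beta$ gives

$$u^2\le\langle\tilde y-Xb,X\delta\rangle_n+\operatorname{pen}(b)-\operatorname{pen}(\beta).$$

By the triangle inequality and (ii), $\operatorname{pen}(b)-\operatorname{pen}(\beta)\le\operatorname{pen}(\delta_A)-P+r^2$. With (iii), this yields

$$u^2\le\tfrac98\operatorname{pen}(\delta_A)-\tfrac78P+\tfrac12ru+r^2.$$

The right side of (5.3) is at most $u+P/r$. Hence (5.2), (5.3) and (i) give

$$\operatorname{pen}(\delta_A)=\eta\|\delta_A\|_1+(\lambda-\eta)\|\delta_{A\setminus T}\|_1\le ru+\tfrac12P+\tfrac r8(u+P/r).$$

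Substituting, $u^2+\frac{11}{64}P\le\frac{113}{64}ru+r^2$, so $(u-r)^2+P/6\le2r^2$. This proves (5.4). The first bound in (5.5) follows from (5.4) and (ii).

For $v$ supported on $J$, put

$$H(v)=v^TK^{-1}v=\|Xv\|_n^2+\eta\sum_{j\in J}v_j^2/|\beta_j|.$$

By Cauchy–Schwarz,

$$\frac{\|v_{A^c}\|_1^2}{\Gamma^2}\le\frac{\|\beta_{A^c}\|_1}{\Gamma^2}\sum_{j\in J}\frac{v_j^2}{|\beta_j|}\le13\eta\sum_{j\in J}\frac{v_j^2}{|\beta_j|}.$$

Thus (5.3) implies $\gamma^2\|v_A\|^2\le14H(v)$. For $a$ supported on $A\cap J$, take $v=Ka$. Then

$$a^TKa=a^Tv_A\le\|a\|\,(14\,a^TKa)^{1/2}/\gamma,$$

which is the second bound in (5.5). ∎

**Lemma 5.3.** *Let $K$ be positive definite and indexed by $S$, with $\lambda_{\max}(K_{A\cap S,A\cap S})\le\kappa$. Spectral pruning stops within $|S|$ passes and returns a set $T$ with*

$$|(A\cap S)\setminus T|\le|S\setminus A|/16,\qquad\lambda_{\max}(K_{TT})\le66\kappa.$$

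*Proof.* The eigenvector $v$ vanishes wherever $w$ does, so each pass sets a new weight to zero. During a pass, $W^{1/2}KW^{1/2}\succeq33\kappa vv^T$. The block of the left side indexed by $A\cap S$ has norm at most $\kappa$, so $\|v_A\|^2\le1/33$.

The weight lost on $A$ is therefore at most $1/32$ of the weight lost outside $A$, and the latter totals at most $|S\setminus A|$. Each deleted index has lost more than $1/2$, which proves the first bound. The second follows from the stopping rule, because the retained weights are at least $1/2$. ∎

For the next two proofs, set

$$R=\frac{\gamma^2\theta}\lambda,\qquad r_t=\eta_t\Gamma,\qquad k_t=\Big(\frac{\gamma r_t}{8\lambda}\Big)^2\le\frac{q}{64\cdot4^t}.$$

We take $C_0\ge768$. Within step $t$ we omit the index $t$, write $\beta=\hat\beta^{(t)}$, and put $x=r/(\gamma\theta)$. Then $k=R^2x^2/64$.

Suppose Lemma 5.2 applies with $|b_j|\ge2\theta$ on $A$. On $M=A\setminus S$ we have $|\delta_j|\ge|b_j|/2\ge\theta\ge|\beta_j|$. Consequently,

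$$|M|\le225x^2\le k/8,\qquad\|b_M\|\le30r/\gamma. \tag{5.6}$$

**Proof of Theorem 3.2.** Work on $\mathcal E$ and take $b=\hat\beta^{(o)}$. On $A$, $|b_j|\ge d_*-\lambda_0/\gamma\ge2\theta$. We prove by induction that

$$|A\setminus T_t|\le k_t,\qquad|T_t\setminus A|\le k_t\qquad(t\ge1). \tag{5.7}$$

Since $k_L<1$, this gives $T_L=A$.

Consider step $t$, assuming (5.7) if $t\ge1$. Conditions (i) and (ii) of Lemma 5.2 hold; at $t=0$ we use $\eta_0=\lambda$. Condition (iii) follows from (3.1) with $F=T_t\setminus A$, because $|F|\le k$ and $\sqrt2\lambda_0\le\lambda/8$.

*Missed covariates.* By (5.4),

$$|S\setminus A|\le|F|+\frac{12r^2}{\lambda\theta}\le k+\frac{768k}R\le2k.$$

By (5.5), Lemma 5.3 applies, and pruning removes at most $k/8$ elements of $A$. Together with (5.6), this gives $|A\setminus T_{t+1}|\le k/4=k_{t+1}$.

*False selections.* Let $f=|T_{t+1}\setminus A|$. Each index counted by $f$ has $|\delta_j|=|\beta_j|>\theta$. Thus (5.4) gives

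$$f\le225(\gamma/\bar\gamma)^2x^2,\qquad f\le12r\Gamma/\theta\le12\sqrt q\,x. \tag{5.8}$$

For a third bound, consider $v=\beta-b_{A\cap S}=\delta+b_M$, which is supported on $J$. On $M$ we have $|\beta_j|\le\delta_j^2/\theta$, and on $A\cap S$ we have $|\beta_j|>\theta$. Therefore

$$\eta\sum_{j\in J}\frac{v_j^2}{|\beta_j|}\le\eta\|\delta_{A^c}\|_1+\frac\eta\theta\|\delta_A\|^2\le12r^2+\frac{225r^2}R\le13r^2.$$

Column normalization and the definition of $\rho$ give $\|Xb_M\|_n^2\le\min(\rho,|M|)\|b_M\|^2$. By (5.4) and (5.6),

$$H(v)\le r^2\{31+1800\gamma^{-2}\min(\rho,225x^2)\}.$$

Write $T'=T_{t+1}$. Cauchy–Schwarz gives $\|v_{T'}\|^2\le(v_{T'}^TKv_{T'})^{1/2}H(v)^{1/2}$. By Lemma 5.3, $f\theta^2\le\|v_{T'}\|^2\le66\kappa H(v)$. Hence, for an absolute constant $C$,

$$f\le Cx^2\{1+\gamma^{-2}\min(\rho,x^2)\}. \tag{5.9}$$

Finally,

$$\min\{x^4/\gamma^2,\sqrt q\,x\}\le(x^4/\gamma^2)^{1/3}(\sqrt q\,x)^{2/3}=(q/\gamma^2)^{1/3}x^2.$$

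Combining this with (5.8) and (5.9), we get $f\le C'\omega^2x^2=64C'\omega^2k/R^2$ for an absolute constant $C'$. Since $R\ge C_0\omega$, a sufficiently large $C_0$ gives $f\le k/4$. This completes the induction. ∎

**Proof of Theorem 3.4.** The assumptions imply $d_*>4\lambda_0/\gamma$. On $\mathcal E$, therefore, $|\hat\beta_j^{(o)}|\ge d_*/2\ge\theta_0$ for $j\in A$, and $A$ is admissible. Let $B\ne A$ be admissible.

If $B$ is labeled first, then

$$\hat\sigma_A^2-\hat\sigma_B^2\le\|(\Pi_{A\cup B}-\Pi_A)\varepsilon\|_n^2\le\lambda_0^2|B\setminus A|,$$

so $A$ wins.

If $A$ is labeled first, put $V=\|\hat\beta^{(o)}_{A\setminus B}\|_1\ge\|\hat\beta^B_{B\setminus A}\|_1$. Admissibility gives $V\ge\theta_0\max(|A\setminus B|,|B\setminus A|)>0$. The vector $\delta=\hat\beta^B-\hat\beta^{(o)}$ satisfies $\|\delta_{A^c}\|_1\le V\le\|\delta_A\|_1$, so it lies in $\mathcal C$. Hence

$$\|X\delta\|_n^2\ge\gamma^2\|\hat\beta^{(o)}_{A\setminus B}\|^2\ge\gamma^2d_*V/2.$$

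Using (5.1),

$$\hat\sigma_B^2-\hat\sigma_A^2\ge\tfrac12\|X\delta\|_n^2-2\lambda_0^2|B\setminus A|\ge\Big(\frac{\gamma^2d_*}4-\frac{2\lambda_0^2}{\theta_0}\Big)V>\frac{\lambda_0^2V}{\theta_0}\ge\lambda_0^2|A\setminus B|.$$

Again $A$ wins. ∎

**Proof of Theorem 3.5.** The vectors $\varepsilon^{(t)}=\varepsilon+z_t-\bar z$ are jointly Gaussian, with covariance $L\sigma^2I_n$ and zero cross-covariances. Thus $\varepsilon^{(t)}$ is independent of everything computed before step $t$.

Condition on the earlier steps and write $T=T_t$. If $T$ is empty, put $\xi=0$. Otherwise define

$$D=\operatorname{diag}(|\hat\beta_j^{(t-1)}|)_{j\in T},\qquad K'=(G_{TT}+\eta_{t-1}D^{-1})^{-1},\qquad\xi=K'X_T^T\varepsilon^{(t)}/n.$$

We apply Lemma 5.2 with $b=\beta^*+\xi$. Its residual is $e=\varepsilon^{(t)}-X_T\xi$.

For a positive definite matrix, the inverse of a principal block is dominated by the corresponding block of the inverse. Thus $K'\preceq(K_{t-1})_{TT}$, and pruning ensures $K'_{jj}\le\kappa$. Since $K'G_{TT}K'\preceq K'$, each $\xi_j$ has variance at most $L\sigma^2\kappa/n$. Also $e=(I-X_TK'X_T^T/n)\varepsilon^{(t)}$, and this matrix has norm at most one. With conditional probability at least $1-4p^{-7}$, therefore,

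$$\|\xi\|_\infty\le\sqrt{L\kappa}\,\lambda_0\le\frac\theta{2R},\qquad\|X^Te/n\|_\infty\le\sqrt L\lambda_0\le\frac\lambda8. \tag{5.10}$$

Assume (5.10) at all $L$ steps. Then $|b_j|\ge2\theta$ on $A$. Moreover, $X_T^Te/n=\eta_{t-1}D^{-1}\xi$ has entries of size at most $\eta_t/R\le\eta_t/8$. This and (5.10) verify (iii).

We now show by induction that

$$|A\setminus T_t|\le k_t,\qquad|T_t\setminus A|\le\frac{26r_t^2}{\eta_t\theta}\qquad(t\ge1). \tag{5.11}$$

At $t=0$, conditions (i) and (ii) are immediate. At later steps, (5.11) gives (i), and with (5.10) it gives

$$\eta_t\|b_{T\setminus A}\|_1\le13r_t^2/R\le r_t^2/2,$$

which is (ii). So Lemma 5.2 applies.

By (5.5), diagonal pruning removes no element of $A$. Hence (5.6) gives $|A\setminus T_{t+1}|\le k_{t+1}$. Also by (5.5),

$$|T_{t+1}\setminus A|\le\frac{13r_t^2}{\eta_t\theta}=\frac{26r_{t+1}^2}{\eta_{t+1}\theta}.$$

This proves (5.11). At $t=L$, its first bound is less than one, and its second is at most $26\cdot2^{-L}q/R<1$. Thus $T_L=A$. ∎

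**Lemma 5.4.** *Let $m$ be an integer with $1\le m\le\log_2n$, and let $s=25\sqrt m\,n^{3/m}$. There is an explicit list $\mathcal N$ of at most $n^{7m}$ distributions such that, for every error law satisfying (C1), some $\nu\in\mathcal N$ has the following property. If $\zeta\sim\nu$ is independent of $\varepsilon_1$, then $\varepsilon_1+\zeta$ is within total variation distance $n^{-3}$ of $N(0,s^2\sigma^2)$.*

*Proof.* By scaling, take $\sigma=1$. Put $a=n^{3/m}/8\ge1$, so that $s=200a\sqrt m$. Let $\phi$ be the $N(0,s^2)$ density and let $Z$ be standard normal. The Hermite polynomials $\mathrm{He}_i$ satisfy

$$\phi^{(i)}(x)=(-1/s)^i\mathrm{He}_i(x/s)\phi(x),\qquad E\,\mathrm{He}_i(Z)^2=i!,\qquad|\mathrm{He}_i(u)|\le(|u|+\sqrt i)^i.$$

The last bound follows from $\mathrm{He}_i(u)=E(u+\sqrt{-1}Z)^i$. In particular, $\int|\phi^{(i)}|\le\sqrt{i!}/s^i$.

*The list.* For coefficients with $c_0=1$ and $|c_i|\le5^i$, let $f_c=\sum_{i=0}^mc_i\phi^{(i)}$. This function integrates to one. On $\mathcal I=\{|x|\le4a\sqrt m\,s\}$ we have $|c_i\phi^{(i)}|\le8^{-i}\phi$, so $f_c>0$ there. By Cauchy–Schwarz,

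$$\int_{\mathcal I^c}|f_c|\le P(|Z|>4a\sqrt m)^{1/2}\sum_{i\ge0}40^{-i}\le\tfrac32e^{-4a^2m}\le\tfrac14n^{-3},$$

where we used $e^{4a^2}\ge48a$ and $(8a)^m=n^3$. The density $\nu_c$ proportional to $f_c1_{\mathcal I}$ is therefore within $n^{-3}/2$ of $f_c$ in $L_1$.

Let $\mathcal N$ consist of the $\nu_c$ whose coefficients are multiples of $n^{-3}$. Its size is at most $(2\cdot5^mn^3+1)^m\le n^{7m}$. Each member can be sampled by rejection from $\phi$.

*Choice of coefficients.* For $t>0$, (C1) gives $E|\varepsilon_1|^l/l!\le2t^{-l}e^{t^2/2}$. Taking $t=1$ and $t=\sqrt l$ shows that, for $l\ge1$,

$$E|\varepsilon_1|^l/l!\le\min\{4,\ 4^l/\sqrt{l!}\}.$$

Let $\mu_l=E(-\varepsilon_1)^l/l!$, and define $c_0=1$ and $c_i=-\sum_{l=1}^i\mu_lc_{i-l}$. By induction, $|c_i|\le5^i$. Taylor expansion gives

$$Ef_c(x-\varepsilon_1)=\sum_{i\le m}\sum_{l\ge0}c_i\mu_l\phi^{(i+l)}(x).$$

Since $(i+l)!\le2^{i+l}i!\,l!$, the $(i,l)$ term has $L_1$ norm at most

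$$(5\sqrt{2m}/s)^i(4\sqrt2/s)^l\le(16a)^{-(i+l)}.$$

The same bound holds with absolute moments, which justifies the termwise expectation. The terms with $1\le i+l\le m$ cancel by the definition of $c$. Therefore

$$\int|Ef_c(x-\varepsilon_1)-\phi(x)|\,dx\le\sum_{j>m}(j+1)(16a)^{-j}\le n^{-3}/7.$$

Rounding each $c_i$ toward zero to a multiple of $n^{-3}$ changes $f_c$ by at most $n^{-3}/199$ in $L_1$. Convolution does not increase $L_1$ distances, and the three errors sum to less than $n^{-3}$. ∎

**Proof of Theorem 3.6.** For the distribution supplied by Lemma 5.4, the perturbed error vector is within total variation distance $n^{-2}$ of $N(0,s^2\sigma^2I_n)$. By Theorem 3.5, the corresponding run returns $A$ with probability at least $1-4Lp^{-7}-n^{-2}$. The assumptions of Theorem 3.4 hold with $\theta_0=\lambda_0$, so on $\mathcal E$ this model is selected. ∎

**Proof of Theorem 4.1.** Take $u_1,\dots,u_q,v,w$ orthonormal for $\langle\cdot,\cdot\rangle_n$. The relevant columns are $x_j=u_j$. Two irrelevant columns are

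$$x_\pm=\frac2q\sum_{j\le q}u_j+\frac2{\sqrt q}v\pm cw,\qquad c^2=1-8/q\ge\tfrac12.$$

Any remaining columns are orthogonal to $u_1,\dots,u_q,v,w$ and play no role. For a coefficient vector $\beta$, put $t=2(\beta_++\beta_-)/q$. Then

$$\|X\beta\|_n^2\ge\|\beta_A+t\mathbf 1\|^2+qt^2\ge\|\beta_A\|^2/2.$$

Thus $\gamma\ge1/\sqrt2$, and clearly $\rho=1$.

Write $z_j=\langle u_j,y\rangle_n$, $\varepsilon_v=\langle v,\varepsilon\rangle_n$ and $\varepsilon_w=\langle w,\varepsilon\rangle_n$. Consider the event

$$\max_{j\le q}|z_j-d|\le d/4,\qquad|\varepsilon_v|,|\varepsilon_w|\le d/4,\qquad\varepsilon_v\ge17d/\sqrt q.$$

The Gaussian tail and density bounds show that it has at least the stated probability. On this event, we prove that every step (2.1) preserves the property

$$\min(b_+,b_-)\ge\max(0,b_1,\dots,b_q). \tag{5.12}$$

The zero vector satisfies (5.12). The oracle estimator does not, since its nonzero entries are $z_j>0$.

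Let $b$ satisfy (5.12), let $\beta$ minimize (2.1), and put $g_j=\langle x_j,y-X\beta\rangle_n$. The optimality conditions are

$$-\lambda-h(b_j)\le g_j\le U_j:=\lambda-h(b_j),$$

with equality on the right if $\beta_j>0$ and on the left if $\beta_j<0$. These intervals contain zero. For $j\le q$, $g_j=z_j-t-\beta_j$ is the projection of $z_j-t$ onto its interval.

Since $h$ is nondecreasing, (5.12) gives $U:=\max(U_+,U_-)\le\min(\lambda,U_1,\dots,U_q)$. With $\bar g=q^{-1}\sum_{j\le q}g_j$ and $t_0=\varepsilon_v/\sqrt q\in(0,d/4]$, we have

$$\frac{g_++g_-}2=2(\bar g+t_0-t),\qquad\frac{g_+-g_-}2=c\varepsilon_w-c^2(\beta_+-\beta_-). \tag{5.13}$$

*Case I: $t<t_0$.* Here $z_j-t>0$ and $g_j\ge\min(U,z_{\min}-t)$ for $j\le q$. By (5.13),

$$U\ge(g_++g_-)/2>2\min(U,z_{\min}-t)\ge0.$$

It follows that $U>2(z_{\min}-t)\ge z_{\max}-t$, so $\beta_1=\dots=\beta_q=0$. If either $\beta_+$ or $\beta_-$ were negative, its $g$ would be at most $-\lambda$ and the other $g$ at most $\lambda$. That contradicts $g_++g_->0$. Hence $\beta$ satisfies (5.12).

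*Case II: $t\ge t_0$.* For $j\le q$, both $\beta_j$ and $g_j$ are at most $\max(z_j-t,0)\le5d/4$. Thus $(g_++g_-)/2\le5d/2$. By symmetry assume $\beta_+\ge\beta_-$. Then $\beta_+>0$ and $g_+=U_+\ge0$, so (5.13) gives

$$c^2(\beta_+-\beta_-)\le|\varepsilon_w|+(g_++g_-)/2\le3d.$$

Therefore

$$\beta_-\ge\frac{qt_0}4-3d=\frac{\sqrt q\,\varepsilon_v}4-3d\ge\frac{5d}4,$$

and $\beta$ again satisfies (5.12). ∎
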